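\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Bounding the record length required by the 0-1 test for chaos in anharmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the Fermi-Pasta-Ulam lattice [Romero-Bastida M, Olivares-Robles M A and Braun E 2009 \textit{J. Phys. A} \textbf{42} 495102] indicate that the 0-1 test misreads weakly chaotic signals, and the position of a heavy impurity, unless the record is very long. For the impurity they suggest a length growing as $N^{1.9}$ with the lattice size $N$. We prove bounds on these lengths for the full nonlinear dynamics and the finite-record least-squares statistic. They follow from a criterion under which the output of the test is asymptotically below $0.282$, whatever the dynamics. For an impurity of mass $M$ in thermal equilibrium, sampled with time $\tau$, the criterion holds for records much shorter than $L_*=N^3(M+\tau)^2/[\tau^3(M+N)^2]$. This scale is sharp provided the increments of the record give diffusion at their natural rate. It crosses over from $N^3$ to $N$, with mean exponent $2.05$ over the simulated sizes. At low energy the criterion holds on every orbit with a nondegenerate signal, up to lengths exponentially large in an inverse power of the energy. For the harmonic lattice we prove that the false detection of chaos ends at a length of order $N$.
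\end{abstract}

\section{Introduction}

How many data are needed to tell chaos from regular motion is a basic question for any time series method. The 0-1 test of Gottwald and Melbourne \cite{GM04,GM05,Impl} turns a scalar record into a growth rate $K$, which should be near $0$ for regular motion and near $1$ for chaos. Its authors proved that this is so for smooth quasiperiodic signals and for large classes of chaotic ones \cite{Valid}. Those theorems take the record length to infinity first, for a fixed system, and so do not give the length that a large or nearly integrable system requires.

The evidence on that point is numerical. Slow convergence was observed on Hamiltonian orbits in \cite{Skokos}, and false detections on slowly modulated orbits were reported recently in \cite{Niu}. The closest work is that of Romero-Bastida, Olivares-Robles and Braun \cite{ROB} on the Fermi-Pasta-Ulam (FPU) lattice, continued in \cite{RR}. They found three failures. At low energy the test reads a chaotic orbit as regular, which they attributed to trapping in a regular region of phase space. The position of a heavy impurity needs a record of length about $N^{1.9}$, according to a fit over $32\le N\le256$. Finally, the impurity momentum in a large harmonic lattice is read as chaotic. We know of no published proof of a bound on the record length in any of these situations.

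Here we prove such bounds for all three. The main tool is a deterministic estimate of the least-squares slope that needs no ergodicity, mixing or regularity of the orbit. Its applications use several known ideas. Bounding the sums of the test by solving a linear equation with small divisors goes back to \cite{NMA,Valid}. Optimal truncation near an elliptic equilibrium is classical \cite{Giorgilli}. The invariance of the Gibbs measure has been used to obtain estimates uniform in $N$ in, for example, \cite{Carati}.

Section~\ref{sec:test} defines the test and proves the basic estimate, and Section~\ref{sec:model} collects what we need about the lattice. Section~\ref{sec:weak} treats weak chaos, Section~\ref{sec:imp} the impurity position, and Section~\ref{sec:harm} the large harmonic lattice. Section~\ref{sec:disc} compares the results with \cite{ROB} and states their limits.

\section{The 0-1 test on a finite record}\label{sec:test}

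Let $\phi_j=\phi(j\tau)$, $1\le j\le L$, be a real record. For a frequency $c$ put $z=e^{ic}$ and $\zeta_j=\sum_{k\le j}z^k\phi_k$. The mean square displacement is
\begin{equation}\label{S}
S_c(n)=\frac1{L-n}\sum_{j=1}^{L-n}|\zeta_{j+n}-\zeta_j|^2=\frac{|F_n(z)|^2}{L-n},
\qquad F_n(z)_j=\sum_{k=1}^n z^{k-1}\phi_{j+k},
\end{equation}
where $F_n(z)\in\mathbb C^{L-n}$ and $|\cdot|$ is the Euclidean norm. We keep both components of $\zeta$, as in \cite{Impl,Valid}; in \cite{ROB} only the real part is kept. As in \cite{ROB}, $K_c$ is the least-squares slope of $\ln S_c(n)$ against $\ln n$ for $1\le n\le L_1=\lfloor L/10\rfloor$, and $K$ is the median of $K_c$ over uniformly distributed $c$. Thus
\[
K_c=\sum_{n\le L_1}w_n\ln S_c(n),\qquad
w_n=\frac{\ln n-\mu}{\sum_{k\le L_1}(\ln k-\mu)^2},\qquad \mu=\frac{\ln L_1!}{L_1}.
\]
The weights increase with $n$, satisfy $\sum w_n=0$ and $\sum w_n\ln n=1$, and are positive only if $n>L_1/e$. By Stirling's formula,
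\begin{equation}\label{w}
|w_n|\le \frac{C}{L_1}\Big(1+\ln\frac{L_1}{n}\Big),\qquad L_1w_{\lceil sL_1\rceil}\to1+\ln s\quad(0<s\le1).
\end{equation}
Throughout, $C$ denotes constants that depend only on the quantities held fixed in each statement.

Define
\[
\kappa=\frac{\ln2}{e}+\sum_{k\ge1}\frac{10^{-k}}{(k+1)^2}=0.2811\ldots
\]
We call the test \emph{blind} along a sequence of records if $\Prob(K_c>\kappa+\eta)\to0$ for every $\eta>0$. The probability refers to $c$ and, for random records, also to the data. In that case $K<0.282$ with probability tending to one, and the same holds for the median of any fixed number of random frequencies. This is well below the threshold $1/2$ adopted in \cite{ROB} for declaring chaos.

We shall show that the test is blind whenever the sums $F_n$ nearly telescope. To localize in frequency, let $a=(1-\ell)e^{ic_0}$ with $0<\ell\le1$. Let $P_a$ be the Poisson measure of $a$ on the unit circle. Its density with respect to the uniform probability $P_0$ is $(1-|a|^2)/|z-a|^2\le2/\ell$.

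\begin{lemma}\label{main}
Let $\psi(z)$ be $1$ or $1-z$, and let $0\ne G\in\mathbb C^L$. Put $F_n^0(z)_j=G_j-z^nG_{j+n}$ and
\[
\cE(z)=\max_{n\le L_1}\frac{|\psi(z)F_n(z)-F^0_n(z)|}{|G|},\qquad \delta=\int\ln(1+\cE)\,dP_a .
\]
For every $\eta>0$ there is $\delta_0>0$, depending only on $\eta$, such that $\delta\le\delta_0$ and $\ell L\ge1/\delta_0$ imply $P_a(K_c>\kappa+\eta)\le\eta$.
\end{lemma}

\begin{proof}
We argue along any sequence with $\delta\to0$ and $\ell L\to\infty$, and normalize $|G|=1$. The factor $\psi$ does not change the slope, because $\sum w_n=0$.

\emph{Step 1: the slope for $F^0_n$.} We have $|F_n^0|^2=B_n-2\operatorname{Re}(z^nC_n)$, where
\[
B_n=\sum_{j\le L-n}|G_j|^2+\sum_{j>n}|G_j|^2\in[1,2],\qquad 2|C_n|\le B_n .
\]
Hence $|F_n^0|^2=B_n|1-t_nz^n|^2/(1+|t_n|^2)$ for some $|t_n|\le1$. The corresponding slope is
\[
\sum w_n\ln B_n-\sum w_n\ln(1+|t_n|^2)-\sum w_n\ln(1-n/L)+2X(z),
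\]
with $X=\sum w_n\ln|1-t_nz^n|$. The first term is at most $0$ by Chebyshev's sum inequality, since $B_n$ is nonincreasing and $w_n$ is increasing. The second is at most $\ln2\sum_{w_n<0}|w_n|$, which tends to $(\ln2)/e$. The third tends to
\[
-\int_0^1(1+\ln s)\ln(1-s/10)\,ds=\sum_{k\ge1}\frac{10^{-k}}{(k+1)^2}.
\]
To bound $X$ we expand the logarithms in Fourier series. This gives a sum over greatest common divisors, of the kind studied in \cite{Gal}:
\[
\int X^2dP_0\le\sum_{n,n'}|w_nw_{n'}|\sum_{nk=n'k'}\frac1{kk'}
=\frac{\pi^2}6\sum_{n,n'}|w_nw_{n'}|\frac{\gcd(n,n')^2}{nn'} .
\]
By (\ref{w}), $|w_n|\le CL_1^{-3/4}n^{-1/4}$. Writing $n=gu$ and $n'=gv$ with $g=\gcd(n,n')$, the right side is at most
\[
CL_1^{-3/2}\sum_{g\le L_1}g^{-1/2}\Big(\sum_{u\ge1}u^{-5/4}\Big)^2\le C/L .
\]
Thus $\int X^2dP_a\le C/(\ell L)\to0$, and the slope for $F^0_n$ is at most $\kappa+o(1)$ in $P_a$-probability.

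\emph{Step 2: lags with $|a|^n\le1/2$.} We claim that, uniformly in such $n$,
\begin{equation}\label{L1}
\int\big|\ln|\psi F_n|-\ln|F^0_n|\big|\,dP_a\to0,\qquad \int\big|\ln|F_n^0|\big|\,dP_a\le C .
\end{equation}
Write $F_n^0=u-z^nv$. Both $\psi F_n$ and $F_n^0$ are vector polynomials of degree at most $n$. If necessary we replace each such polynomial $H(z)$ by $-z^nH(1/z)$, and $a$ by $\bar a$. We may therefore assume $|u|\ge|v|$, so that $|u|^2\ge1/2$.

Let $f$ and $f^0$ be the scalar components of $\psi F_n$ and $F_n^0$ along $u$. Then $|f-f^0|\le\cE$, and $f^0=|u|(1-tz^n)$ with $|t|\le1$. Under $P_a$ the variable $z^n$ has law $P_{a^n}$, whose density is at most $3$. Hence $\int|f^0|^{-1/2}dP_a\le C$. Since $|f^0|\le|F^0_n|\le2$, both $\ln|f^0|$ and $\ln|F_n^0|$ are uniformly integrable.

Since $\cE\to0$ in probability, $\ln|f/f^0|$ and $\ln(|\psi F_n|/|F_n^0|)$ tend to $0$ in probability. The positive part of $\ln|f/f^0|$ is at most $\ln(1+\cE)+\ln(1+1/|f^0|)$, so it tends to $0$ in $L^1(P_a)$.

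For the negative part we use subharmonicity. Applied to $\ln(1+|f-f^0|)$, it gives $|f(a)-f^0(a)|\le e^\delta-1$, while $|f^0(a)|\ge2^{-3/2}$. Applied to $\ln|f|$, and since $f^0$ has no zero in the open disc, it gives
\[
\int\ln|f/f^0|\,dP_a\ge\ln|f(a)/f^0(a)|\to0 .
\]
Therefore $\ln|f/f^0|\to0$ in $L^1(P_a)$. Now $\ln|f|\le\ln|\psi F_n|\le\ln(2+\cE)$ shows that $\ln|\psi F_n|$ is uniformly integrable, and (\ref{L1}) follows.

\emph{Step 3: short lags.} Given $n\le L_1$, let $k=\lfloor L_1/n\rfloor$, so that $L_1/2<kn\le L_1$. Splitting the sum in (\ref{S}) into $k$ blocks gives $|F_{kn}|\le k|F_n|$. Hence
\[
\ln|\psi F_{kn}|-\ln(L_1/n)\le\ln|\psi F_n|\le\ln(2+\cE).
\]
Step 2 applies to $kn$, so $\ln|\psi F_n|$ has $L^1(P_a)$ norm at most $C+\ln(L_1/n)$. The same argument applies to $F^0_n$. By (\ref{w}), the lags $n<s_0L_1$ contribute at most $C\int_0^{s_0}(1-\ln s)^2ds$ to the $L^1$ norm of the difference of the two slopes. For fixed $s_0>0$ the other lags are eventually covered by (\ref{L1}). Letting $s_0\to0$ completes the proof.
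\end{proof}

If $c_0$ is uniform and $z$ is drawn from $P_a$, then $z$ is uniform and independent of $|z-a|$. Consequently \emph{the test is blind if $\ell L\to\infty$ and $\delta\to0$ in probability}, where $G$ may depend on $c_0$ and on the data. We shall estimate $\delta$ with $\ln(1+x)\le\sqrt x$.

\section{The model and its equilibrium}\label{sec:model}

We consider a ring of $N\ge3$ oscillators with
\[
H=\sum_{i=1}^N\Big[\frac{p_i^2}{2m_i}+V(r_i)\Big],\qquad r_i=q_{i+1}-q_i,\qquad V(r)=\frac{r^2}2+\frac{\beta r^4}4,
\]
where $\beta\ge0$ and $m_i\ge1$. The centre of mass is at rest at the origin. The state $x=(r,p)$ then lies in the space $\sum r_i=\sum p_i=0$, of dimension $2N-2$. With the norm $|x|^2=\sum(r_i^2+p_i^2/m_i)\le2H$, the equations of motion read
\begin{equation}\label{eom}
\dot x=\Omega x+\beta f(x),\qquad f(x)=\big(0,(r_i^3-r_{i-1}^3)_i\big),\qquad |f|^2\le4\sum r_i^6,
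\end{equation}
with $\Omega$ skew-symmetric. Let $x_k$ be the coordinates in an orthonormal complex eigenbasis of $\Omega$, with eigenvalues $i\omega_k$, and put $\lambda_k=e^{i\tau\omega_k}$. A \emph{linear observable} is a real function $\phi=\sum b_kx_k$. We normalize $\sum|b_k|^2=1$, which does not affect $K_c$. The position and the momentum of any oscillator are multiples of such observables.

\emph{Equilibrium} means that the initial state has the invariant density proportional to $e^{-H/T}$. We write $\langle\cdot\rangle$ for its average and put $\chi=1+3\beta T$.

\begin{lemma}\label{static}
In equilibrium the following hold.

(i) There is $s^2\in[T/\chi,T]$ such that, for every real $u$ with $\sum u_i=0$,
\[
\langle(u\cdot r)^2\rangle=s^2|u|^2,\qquad \Big\langle\Big(\sum u_iV'(r_i)\Big)^2\Big\rangle\le\chi T|u|^2 .
\]
Moreover $\langle r_i^6\rangle\le CT^3$, and every complex linear form $g=\sum g_kx_k$ satisfies $(T/\chi)\sum|g_k|^2\le\langle|g|^2\rangle\le T\sum|g_k|^2$.

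(ii) For every nonzero complex linear form $g$,
\[
\Prob\Big(\sum_{j=1}^L|g(x(j\tau))|^2\le\eta^2L\langle|g|^2\rangle\Big)\le8\eta .
\]
\end{lemma}

\begin{proof}
The $r_i$ are centred and exchangeable, which gives the first identity. Put $Y=\sum u_iV'(r_i)$. Integration by parts along $u$ gives $\langle hY\rangle=T\langle u\cdot\nabla h\rangle$ for polynomials $h$. In particular $\langle(u\cdot r)Y\rangle=T|u|^2$. Taking $u=(1,-1,0,\dots,0)$ and using $V''\ge1$ gives $s^2\le T$, and hence $\langle r_i^2\rangle\le T$. Next, $h=Y$ gives $\langle Y^2\rangle=T|u|^2\langle V''\rangle\le\chi T|u|^2$, and the Cauchy-Schwarz inequality gives $s^2\ge T/\chi$. The momenta are Gaussian, independent of $r$, with covariance $T$ times the identity in our norm. This proves the bounds on $\langle|g|^2\rangle$.

The Gibbs density is log-concave, and so are its marginals. A centred log-concave law on the line with standard deviation $\sigma$ has density at most $1/\sigma$ and sixth moment at most $C\sigma^6$ \cite{LV}. This bounds $\langle r_i^6\rangle$.

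The real or the imaginary part of $g$ has variance at least $\langle|g|^2\rangle/2$. Hence $|g|^2\le2\eta^2\langle|g|^2\rangle$ has probability at most $4\eta$. The event in (ii) requires this inequality at half of the sampling times or more. Stationarity and Markov's inequality give (ii).
\end{proof}

\section{Weak chaos}\label{sec:weak}

In this section $\tau$ is fixed. Unless stated otherwise, $N$, the masses and the linear observable may vary along the sequence considered. We begin with an equilibrium result that is uniform in the lattice size.

\begin{theorem}\label{T1}
In equilibrium, the test is blind for every linear observable if
\[
L/N\to\infty\qquad\text{and}\qquad(\beta T)^2NL\to0 .
\]
\end{theorem}

\begin{proof}
Put $y(j)=x(j\tau)-e^{\tau\Omega}x((j-1)\tau)$ and
\[
G^z=\sum_k\frac{b_k\lambda_kx_k}{1-z\lambda_k},\qquad
\Gamma(z)^2=\sum_k\frac{|b_k|^2}{|1-z\lambda_k|^2},\qquad
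\Delta(z)=\min_k|1-z\lambda_k| .
\]
We also write $G^z$ for the vector of values $G^z_j=G^z(x(j\tau))$. Direct substitution gives
\begin{equation}\label{cob}
\phi_j=G^z_{j-1}-zG^z_j+\sum_k\frac{b_ky_k(j)}{1-z\lambda_k}.
\end{equation}
We apply Lemma~\ref{main} with $\psi=1$, $\ell=(NL)^{-1/2}$ and $G=G^a$. Inserting (\ref{cob}) in (\ref{S}) and using the Cauchy-Schwarz inequality in $k$, we find
\begin{equation}\label{E1}
\cE(z)|G|\le2|G^z-G^a|+2\Gamma(z)\mathcal Z(z),\qquad
\mathcal Z^2=\sum_{j\le L}\Big|\sum_{i\le j}z^iy(i)\Big|^2 .
\end{equation}

Let $\EE$ denote the average over the initial state, $c_0$ and $z$. Duhamel's formula, (\ref{eom}) and Lemma~\ref{static} give $\langle|y|^2\rangle\le C\beta^2NT^3$. Since $z$ is uniform, Parseval's identity gives $\EE\mathcal Z^2\le CL^2\beta^2NT^3$.

Put $h=|z-a|/\Delta(z)$. The coefficients of $G^z-G^a$ are those of $G^a$ multiplied by $\lambda_k(z-a)/(1-z\lambda_k)$, whose modulus is at most $h$. With $\Lambda^2=LT\Gamma(a)^2$ it follows that
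\[
\langle|G^z-G^a|^2\rangle\le h^2\Lambda^2,\qquad\Gamma(z)\le(1+h)\Gamma(a).
\]
Now $P_0(\Delta<t)\le Nt$, and $\int|z-a|^\alpha dP_a\le C\ell^\alpha$ for fixed $0<\alpha<1$. By independence,
\begin{equation}\label{h}
\EE\,\Delta(z)^{-\alpha}\le CN^\alpha,\qquad\EE h^\alpha\le C(N\ell)^\alpha\qquad(0<\alpha<1).
\end{equation}
H\"older's inequality in (\ref{E1}) then gives
\[
\EE\Big(\frac{\cE|G|}\Lambda\Big)^{1/2}\le C(N\ell)^{1/2}
+C\big(\EE(1+h)^{2/3}\big)^{3/4}\big((\beta T)^2NL\big)^{1/4}\to0 .
\]
By Lemma~\ref{static}, $\Lambda/|G|$ is bounded in probability. Hence $\delta\to0$ in probability, and $\ell L\to\infty$.
\end{proof}

An equilibrium statement can miss a small set of chaotic orbits. At still lower energy we can treat individual orbits, for much longer records, with no condition on resonances or on the Lyapunov exponents.

\begin{theorem}\label{T2}
Consider any sequence of orbits, with energies $E>0$, and of linear observables. Assume that $L/N^3\to\infty$ and that
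\begin{equation}\label{nd}
\sum_{j=2}^L\phi_j^2\ge\sigma LE/N
\end{equation}
for a fixed $\sigma>0$. The test is blind in each of the following cases.

(a) The size and the masses are fixed, and $\beta E(\ln L)^{d+2}\to0$. Here $d$ is the number of distinct positive normal frequencies, so $d=\lfloor N/2\rfloor$ for equal masses.

(b) The size and the masses are arbitrary, and $\beta E\le\exp\big(-10\sqrt{\ln L\,\ln2N}\big)$.
\end{theorem}

Condition (\ref{nd}) asks that the signal carry a fixed fraction of its equipartition value. It excludes, for instance, observation at a node.

\begin{proof}
\emph{Step 1: parameters.} We choose an integer $J$ and an upper bound $\nu$ for the number of distinct products $\lambda^\alpha=\prod_k\lambda_k^{\alpha_k}$ of degree $1\le|\alpha|\le J$, in such a way that
\[
\Theta:=\beta E\,N^4J\nu\,(\nu L^3)^{2/J}\ln L\to0 .
\]
In case (a) take $J=\lceil\ln L\rceil$ and $\nu=(2J+1)^d$. Then $\Theta\le C\beta E(\ln L)^{d+2}$.

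In case (b) take $J=\lceil(6\ln L/\ln2N)^{1/2}\rceil$ and $\nu=(2N)^J$, and put $X=(\ln L\ln2N)^{1/2}$. Eventually $L\ge(2N)^3$, so $N\le e^{X/\sqrt3}$. Then
\[
\Theta\le C\beta EN^7X^3e^{2\sqrt6X}\le CX^3e^{-X}\to0 .
\]

Now put
\[
\rho=\sqrt{2E},\qquad R=\rho(\nu L^3)^{1/J},\qquad\theta=48\tau\beta N^2R^2,\qquad
\gamma=\frac{\sqrt\Theta+1/L}{\nu\ln L}.
\]
Then $\gamma\to0$ and $N^2J\theta/\gamma\le96\tau\sqrt\Theta\to0$. On the orbit, $|x|\le\rho$.

\emph{Step 2: the time-$\tau$ map.} On power series in the $x_k$ we use the Banach algebra norm $\|\sum g_\alpha x^\alpha\|=\sum|g_\alpha|R^{|\alpha|}$. The moduli of the coefficients of each $r_i$ sum to at most $\sqrt{2N}$. Those of each component $f_k$ therefore sum to at most $2\sqrt N(2N)^{3/2}\le6N^2$.

The time-$t$ maps solve
\[
\Phi^t_k=e^{i\omega_kt}x_k+\beta\int_0^te^{i\omega_k(t-t')}f_k(\Phi^{t'})\,dt' .
\]
For $t\le\tau$ and $\theta\le1/2$, the right side is a contraction of the ball $\sup_{k,t}\|\Phi^t_k\|\le2R$. Hence $\Phi=\Phi^\tau$ has no constant term and satisfies $\|\Phi_k-\lambda_kx_k\|\le\theta R$.

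Let $\Pi$ be truncation at degree $J$. On polynomials of degree at most $J$ without constant term, define $Ug=\Pi(g\circ\Phi)$ and $U_0x^\alpha=\lambda^\alpha x^\alpha$. For $J\theta\le1$,
\[
\|U-U_0\|\le(1+\theta)^J-1\le2J\theta,\qquad\|g\circ\Phi\|\le3\|g\| .
\]

\emph{Step 3: an approximate telescoping identity.} Call $z$ good if $|1-z\lambda^\alpha|\ge\gamma$ for all $1\le|\alpha|\le J$. The bad set has $P_0$-measure at most $\nu\gamma$. Eventually $4J\theta\le\gamma$, so a Neumann series gives $\|(1-zU)^{-1}\|\le2/\gamma$ for good $z$. Define $\tilde G^z=(1-zU)^{-1}U\phi$. With $G^z$ as in the previous proof,
\begin{align*}
\tilde G^z-G^z&=(1-zU)^{-1}(U-U_0)(1-zU_0)^{-1}\phi,\\
\phi\circ\Phi-\tilde G^z+z\tilde G^z\circ\Phi&=(1-\Pi)\big[\big((1-zU)^{-1}\phi\big)\circ\Phi\big].
\end{align*}
We have $\|\phi\|\le\sqrt{2N}R$. On the orbit, a series $g$ whose terms all have degree at least $i$ is bounded by $(\rho/R)^i\|g\|$. The two expressions are therefore bounded on the orbit by
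\begin{equation}\label{two}
\frac{C\rho\sqrt NJ\theta}{\gamma\Delta(z)}\qquad\text{and}\qquad\frac{C\rho\sqrt N}{\gamma\nu L^3},
\end{equation}
respectively.

\emph{Step 4: conclusion.} Apply Lemma~\ref{main} with $\psi=1$, $\ell=(N^3L)^{-1/2}$ and $G=G^a$. Fix $\eta>0$. Since $\Delta(a)\ge\Delta(e^{ic_0})/2$, we have $\Delta(a)\ge\eta/N$ outside a set of $c_0$ of probability at most $2\eta$. We discard that set and let constants depend on $\eta$.

Use (\ref{cob}) at $z=a$, with $|y|\le2\tau\beta\rho^3$. Since $\beta EN^{3/2}\to0$, condition (\ref{nd}) gives $|G|\ge C^{-1}\rho\sqrt{L/N}$ eventually. Also $|G^z_j-G^a_j|\le\rho h/\Delta(a)\le C\rho Nh$. For good $z$, inserting the approximate identity in (\ref{S}) and using (\ref{two}) gives
\[
\cE(z)\le C\Big[N^{3/2}h+\frac{NJ\theta}{\gamma\Delta(z)}+\frac N{\gamma\nu L^2}\Big].
\]
For bad $z$ the trivial bound $|F_n|\le\rho L^{3/2}$ gives $\ln(1+\cE)\le C\ln L$. By (\ref{h}), the integral of $\delta$ over the remaining $c_0$ is at most
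\[
C\Big[(N^{5/2}\ell)^{1/2}+\Big(\frac{N^2J\theta}\gamma\Big)^{1/2}+\Big(\frac{N\ln L}L\Big)^{1/2}+\nu\gamma\ln L\Big]\to0 .
\]
Since $\eta$ is arbitrary and $\ell L\to\infty$, the test is blind.
\end{proof}

\section{Heavy impurity: dependence on size, mass and sampling time}\label{sec:imp}

Now let $m_1=M\ge1$, let the other masses equal $1$, and take the record $Q_j=q_1(j\tau)$. We fix $\beta\ge0$ and $T>0$, with no smallness assumption. The parameters $N$, $M$ and $\tau\ge1$ may vary. Define
\begin{equation}\label{Lstar}
\Psi(u)=\frac{u^3}{(M+u)^2},\qquad L_*=\frac{\Psi(N)}{\Psi(\tau)}=\frac{N^3(M+\tau)^2}{\tau^3(M+N)^2}.
\end{equation}
Let $v_j=Q_j-Q_{j-1}$. A superscript indicates the series to which the test is applied.

\begin{theorem}\label{T3}
Let the lattice be in equilibrium and let $L\to\infty$.

(a) If $L/L_*\to0$, the test is blind for the record $Q$.

(b) Suppose $L/L_*\to\infty$, and fix $b,\eta>0$. Let $\mathcal D$ be the event that
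\begin{equation}\label{diff}
S^v_c(n)\ge b\,T\Psi(\tau)\,n\qquad\text{for }1\le n\le L_1 .
\end{equation}
Then $\Prob(\mathcal D\text{ and }K^Q_c<K_c^v-\eta)\to0$.
\end{theorem}

Thus below $L_*$ the position is read as regular even under strong chaos. Above $L_*$ it is read as at least as chaotic as its increments, wherever these give diffusion at the rate (\ref{diff}).

\begin{proof}
Since the centre of mass is at the origin, $Q=-(M+N-1)^{-1}\sum_k(N-k)r_k$. Centring the coefficients and applying Lemma~\ref{static},
\begin{equation}\label{varQ}
\langle Q^2\rangle=\frac{s^2N(N^2-1)}{12(M+N-1)^2},\qquad
\frac{T\Psi(N)}{14\chi}\le\langle Q^2\rangle\le T\Psi(N).
\end{equation}
Summation by parts in (\ref{S}) gives the exact identity
\begin{equation}\label{parts}
(1-z)F_n^Q(z)_j=Q_j-z^nQ_{j+n}+F^v_n(z)_j .
\end{equation}

(a) We first bound the second difference $A_j=v_j-v_{j-1}$. Since $L_*\to\infty$ and $L_*\le\max\{1,(N/\tau)^3\}$, we have $N/\tau\to\infty$. Let $w=\lceil\tau\rceil$, and put $\vartheta_i=\max\{0,1-|i-1|/w\}$, with the distance taken on the ring. Then $\sum\vartheta_im_i=M+w-1$. Consider the local centre of mass
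\[
X=\frac{\sum\vartheta_im_iq_i}{M+w-1},\qquad
\ddot X=\frac{\sum(\vartheta_i-\vartheta_{i+1})V'(r_i)}{M+w-1}.
\]
The difference $Q-X$ is a combination of at most $2w$ of the $r_i$, with coefficients at most $w/(M+w-1)$ in modulus. Also $\sum(\vartheta_i-\vartheta_{i+1})^2=2/w$. Lemma~\ref{static} gives
\[
\langle(Q-X)^2\rangle\le\frac{2Tw^3}{(M+w-1)^2},\qquad\langle\ddot X^2\rangle\le\frac{2\chi T}{w(M+w-1)^2}.
\]
By stationarity, $\langle A^2\rangle^{1/2}\le4\langle(Q-X)^2\rangle^{1/2}+\tau^2\langle\ddot X^2\rangle^{1/2}$. Hence
\begin{equation}\label{varA}
\langle A^2\rangle\le C\chi T\Psi(\tau).
\end{equation}
With (\ref{varQ}) this gives $L\langle A^2\rangle/\langle Q^2\rangle\le C\chi^2L/L_*\to0$. Moreover
\[
\langle v^2\rangle=-\langle Q_jA_{j+1}\rangle\le\big(\langle Q^2\rangle\langle A^2\rangle\big)^{1/2}=o(\langle Q^2\rangle).
\]

Apply Lemma~\ref{main} with $a=0$, $\psi=1-z$ and $G=Q$. By (\ref{parts}), $\cE=\max_n|F^v_n|/|Q|$. The same identity, applied to $v$ in place of $Q$, gives
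\[
|1-z|\,|F_n^v|\le2|v|+2\Big(\sum_{j\le L}\Big|\sum_{i\le j}z^iA_i\Big|^2\Big)^{1/2}.
\]
Since $|1-z|^{-2/3}$ is integrable, H\"older's inequality and Parseval's identity give
\[
\delta\le\int\cE^{1/2}dP_0\le C\Big(\frac{|v|^2+L|A|^2}{|Q|^2}\Big)^{1/4}.
\]
The numerator has mean $o(L\langle Q^2\rangle)$. By Lemma~\ref{static}(ii), $L\langle Q^2\rangle/|Q|^2$ is bounded in probability. Hence $\delta\to0$ in probability.

(b) Put $n_0=5|Q|^2/(bT\Psi(\tau)L)$. By (\ref{varQ}), $\langle n_0\rangle\le5L_*/b$, so $n_0/L_1\to0$ in probability. On $\mathcal D$ we have $|F_n^v|^2\ge0.9\,LbT\Psi(\tau)n$. The first two terms on the right of (\ref{parts}) form a vector of norm at most $2|Q|$. Therefore
\[
\Big|\frac{|1-z|\,|F_n^Q|}{|F_n^v|}-1\Big|\le\sqrt{n_0/n}.
\]
Suppose $n_0\le L_1/16$. If $w_n>0$, then $n>L_1/e$ and $\sqrt{n_0/n}<1/2$, and we use $\ln(1-x)\ge-2x$. If $w_n<0$ we use $\ln(1+x)\le x$. With (\ref{w}) this yields
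\[
K_c^Q-K_c^v\ge-4\sum|w_n|\sqrt{n_0/n}\ge-C\sqrt{n_0/L_1},
\]
which proves (b).
\end{proof}

The rate in (\ref{diff}) is the largest order that the dynamics allows. Indeed, Parseval's identity shows that the frequency average of $|1-z|^2\langle S^v_c(n)\rangle$ is $2\langle v^2\rangle+(n-1)\langle A^2\rangle$, and (\ref{varA}) bounds the coefficient of $n$.

Since $\tau L_*\ge N$ for $\tau\le N$, part (a) also shows that coarser sampling cannot avoid a long observation. For any $\tau\ge1$ the test is blind if $L\to\infty$ and the total time $L\tau$ is $o(N)$.

\section{Large harmonic lattices}\label{sec:harm}

For $\beta=0$ every orbit is quasiperiodic, so an output above $1/2$ is an error. In this case we can determine the order of the required length unconditionally. This also shows that the hypothesis $L/N\to\infty$ in Theorem~\ref{T1} is of the right order.

\begin{theorem}\label{T4}
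Let $\beta=0$ and $\tau=1$, let the impurity mass $M\ge1$ and the temperature be fixed, and let the record be the impurity momentum in equilibrium. If $L/N\to\infty$, then $K<0.282$ with probability tending to one. If $L\to\infty$ and $L/N\to0$, then $K>1/2$ with probability tending to one.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{T1}. For the second, note that $p_1(t)$ is a stationary centred Gaussian process. Let $\mathsf D$ be the mass-weighted force matrix, which satisfies $0\le\mathsf D\le4$. Then
\[
\langle p_1(t)p_1(0)\rangle=TM[\cos t\sqrt{\mathsf D}]_{11}-\frac{TM^2}{M+N-1}.
\]
For $k<N$ the entry $(\mathsf D^k)_{11}$ equals that of the infinite chain. By the Taylor series, the first term therefore differs from its infinite-chain value by $O(e^{-N})$ for $|t|\le N/10$. In the infinite chain, $[\cos t\sqrt{\mathsf D}]_{11}$ has Laplace transform $M/[(M-1)s+\sqrt{s^2+4}]$ \cite{Rubin}. Equivalently, the infinite-chain covariance is
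\[
\int_{-2}^2e^{i\omega t}\varrho(\omega)\,d\omega,\qquad
\varrho(\omega)=\frac{TM^2}\pi\,\frac{\sqrt{4-\omega^2}}{4+M(M-2)\omega^2}.
\]

Fix $0<c<c'<2$. The finite-size corrections change the covariances of the sums $\zeta_j$, $j\le L$, by $O(1/N)+O(L^2e^{-N})=o(1)$. The density $\varrho$ is positive and continuous at $\pm c$ and $\pm c'$. Fej\'er's theorem and the Cauchy-Schwarz inequality then show that the covariances of the two processes $(2\pi\varrho(c)L)^{-1/2}\zeta_{\lfloor Lt\rfloor}$, for $c$ and for $c'$, converge to those of two independent standard complex Brownian motions. They also give $\langle|\zeta_{j+n}-\zeta_j|^2\rangle\le Cn$. As the processes are Gaussian, Kolmogorov's criterion gives joint convergence in law in the uniform topology.

Put $Y_n=S_c(n)/(2\pi\varrho(c)n)$ and $x^\pm=\max\{\pm x,0\}$. Then
\[
K_c=1+\sum w_n\ln Y_n\ge1-Z_c,\qquad Z_c=\sum(w_n\ln Y_n)^- .
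\]
On $s_0\le s\le1$, the function $Y_{\lceil sL_1\rceil}$ converges in law, uniformly, to the positive continuous function
\[
Y(s)=\frac1{u(1-u)}\int_0^{1-u}|W_{t+u}-W_t|^2dt,\qquad u=s/10,
\]
where $W$ is a standard complex Brownian motion. For $s_0<1/e$ and $n<s_0L_1$ the weights are negative, and $(w_n\ln Y_n)^-\le|w_n|Y_n$. Since $\langle Y_n\rangle\le C$, these terms have small total mean when $s_0$ is small. Hence $(Z_c,Z_{c'})$ converges in law to two independent copies of
\[
Z=\int_0^1\big((1+\ln s)\ln Y(s)\big)^-ds .
\]

We now bound $\EE Z$. By the Karhunen-Lo\`eve expansion, $Y(s)=\sum\alpha_i\xi_i$ with independent unit exponential variables $\xi_i$, where $\sum\alpha_i=1$ and
\[
\mathsf v:=\sum\alpha_i^2=\frac{\int_0^{1-u}\!\int_0^{1-u}\big((u-|t-t'|)^+\big)^2dt\,dt'}{u^2(1-u)^2}
\le\frac{2u}{3(1-u)}\le\frac{2s}{27}.
\]
Thus $\EE(\ln Y)^+\le\EE(Y-1)^+\le\sqrt{\mathsf v}/2\le\sqrt{s/54}$. The convexity of $\alpha\mapsto\alpha^{-1}\ln(1+t\alpha)$ gives
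\[
\EE Y^{-1}=\int_0^\infty\prod_i(1+t\alpha_i)^{-1}dt\le\int_0^\infty(1+t\mathsf v)^{-1/\mathsf v}dt=\frac1{1-\mathsf v}.
\]
Hence $\EE(\ln Y)^-\le\EE(\ln Y)^++\ln\EE Y^{-1}\le\sqrt{s/54}+2s/25$. Integrating against $|1+\ln s|$, where $(\ln Y)^-$ enters only for $s>1/e$, we obtain
\[
\EE Z\le\frac1{\sqrt{54}}\Big(\frac29+\frac89e^{-3/2}\Big)+\frac{1+e^{-2}}{50}<0.08 .
\]

Since $K_c=K_{-c}$, the fraction of frequencies with $K_c>1/2$ is at least $\pi^{-1}\int_0^2(1-2Z_c)^+dc$. By the pairwise asymptotic independence and dominated convergence, this integral converges in mean square to
\[
\frac2\pi\,\EE(1-2Z)^+\ge\frac2\pi\times0.84>0.53 .
\]
So the median exceeds $1/2$ with probability tending to one.
\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

For the impurity position, the scale (\ref{Lstar}) accounts for the fitted exponent of \cite{ROB}. Its local exponent is
\[
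\frac{d\ln L_*}{d\ln N}=3-\frac{2N}{N+M},
\]
which decreases from $3$ to $1$ as $N$ passes $M$. For $M=100$, its mean between $N=32$ and $N=256$ is $3-2\ln(356/132)/\ln8\approx2.05$, close to the fitted $1.9$. The simulated sizes thus lie in the middle of a crossover. Between $N=256$ and $N=300\,000$, $L_*$ grows by a factor of about $2.3\times10^3$, against $6.8\times10^5$ for $N^{1.9}$. With a constant prefactor, the extrapolated length $1.3\times10^{12}$ of \cite{ROB} would become about $4\times10^9$. This figure is only an estimate, since the theorems do not give the prefactor.

The cause is visible in (\ref{parts}). The slow, large excursions of the impurity add a bounded term of size $\langle Q^2\rangle$ to the mean square displacement at every frequency. A nonzero mean has a similar effect \cite{Impl}, and both are forms of spectral leakage, for which differencing the record is a standard remedy \cite{PW}.

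In the weakly chaotic regime, the failure does not require trapping in a regular region. At fixed size, Theorem~\ref{T2} applies to every orbit satisfying (\ref{nd}), whatever its Lyapunov exponents. It shows that the test remains blind for records longer than any power of the inverse energy. For the parameters of \cite{ROB}, namely $N=32$ and $\beta T\approx10^{-3}$, the relevant result is Theorem~\ref{T1}. Its scale $1/[(\beta T)^2N]\approx3\times10^4$ is of the order of the fitting windows used there. For the harmonic lattice, Theorem~\ref{T4} replaces an extrapolation by a two-sided statement with exponent one.

The results have definite limits. Theorems~\ref{T1}, \ref{T2} and \ref{T3}(a) show that the test cannot report chaos before certain lengths, not that it succeeds afterwards. The sharpness of $L_*$, and with it the reduced extrapolation above, depends on the increments satisfying (\ref{diff}) and being read as chaotic. We have not proved this for the deterministic lattice, where it would amount to a quantitative form of chaos at large $N$. We do not claim that the exponents in Theorem~\ref{T2} are optimal. Finally, the proofs concern the regression method with the origin at the centre of mass, and the equilibrium statements use the canonical ensemble. Whether the correlation method of \cite{Impl} needs fewer data, a question raised in \cite{ROB}, remains open.

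\end{document}
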